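\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}

\begin{document}

\title{Hall-Effect Sign Anomaly of Small Polarons without Odd-Membered Loops in the Manganites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dc Hall coefficient of interacting small polarons on a cubic lattice is obtained at any filling, to leading order in the nearest-neighbor transfer integral. For Mn ions coupled to local breathing modes it is electron-like at all hole concentrations above $2/7$, with an activation energy $2/3$ that of the conductivity. Virtual transitions to higher multiplets extend the negative sign to concentrations at which the thermoelectric power is positive. The sign anomaly of the paramagnetic manganites therefore does not imply hopping across face diagonals.
\end{abstract}

\maketitle

Charge transport in the paramagnetic phase of La$_{1-c}$Ca$_c$MnO$_3$ and related compounds is generally attributed to small polarons \cite{millis,review}. Some of the best evidence comes from the Hall measurements of Jaime \textit{et al.} on Gd-substituted films with $c=1/3$ \cite{jaime}. They found an activated Hall coefficient $R_H$, with a characteristic energy close to $2/3$ of the conductivity activation energy $E_\sigma$. They also found $R_H<0$, although Ca introduces holes. From this sign they concluded that the carriers traverse loops with an odd number of legs, and they accounted for the magnitude by making hops across the face diagonals about as probable as those between nearest neighbors.

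That inference rests on the theory of a single polaron. The hopping Hall effect comes from interference around closed loops, as shown for triangles in the nonadiabatic \cite{fh} and adiabatic \cite{eh} limits. Odd loops can give electrons and holes the same Hall sign \cite{sign}. The calculations for four-site loops gave the normal sign \cite{square}, and later work on hopping in the manganites has continued to use triads \cite{lg}. At $c=1/3$, however, a plaquette usually holds several carriers, and its Mn$^{3+}$ and Mn$^{4+}$ ions have different degeneracies.

Such correlations are known to matter in metals. The high-frequency Hall constant of the $t$-$J$ model changes sign at doping $1/3$ at high temperature \cite{sss}, and a similar reversal has been explained by counting spectral weight in the lower Hubbard band \cite{sp}. Sign changes also occur in dynamical mean-field theory \cite{dmft} and in a Jahn-Teller-distorted manganite metal \cite{mss}. Flux-enclosing virtual processes in the Hubbard model have recently been classified \cite{zd}. These studies do not give the activated Hall coefficient of hopping polarons. In this Letter, we derive that coefficient in closed form at finite filling. We show that square loops alone produce the $2/3$ law together with a Hall sign opposite to both the doping and the thermoelectric power.

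We consider an undistorted cubic lattice of spacing $a$, with
\begin{equation}
H=\sum_i H_i+\sum_{ij}d_i^\dagger V_{ij}d_j .
\label{model}
\end{equation}
The spinor $d_i$ has four components, for two spins and two $e_g$ orbitals. Only nearest neighbors are coupled. In zero field $V_{ij}=-J|x\rangle\langle x|$ on a bond along $x$, where $|x\rangle$ is the $3x^2-r^2$ orbital, and similarly for the other axes. The overlap is $\langle x|y\rangle=-1/2$. The term $H_i$ contains the core spin $3/2$, the Hund and Coulomb interactions, and the vibrations and heat bath of site $i$. It conserves the charge of the site and has spin-rotation and cubic symmetry. Spin-orbit coupling is omitted.

By symmetry, the retarded Green function of an isolated site is a multiple of the unit matrix. We call its trace $G(\omega)$ and put $A=-\mathrm{Im}\,G/\pi$, so that
\begin{equation}
\int A\,d\omega=4,\qquad \mathrm{Re}\,G(\omega)=\mathrm{P}\!\!\int\frac{A(\omega')\,d\omega'}{\omega-\omega'} .
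\label{sum}
\end{equation}
The electron addition and removal spectra are $(1-f)A$ and $fA$. Here $f$ is the Fermi function at chemical potential $\mu$ and $\beta=1/k_BT$.

We assume that only Mn$^{4+}$ and Mn$^{3+}$ are thermally populated, with fractions $c$ and $n=1-c$. We also take $J$ to be small enough that hops are nonadiabatic and that the vibrations, spin and orbital of each site equilibrate between hops. Each transport coefficient is calculated to its lowest nonvanishing order in $J$.

Let the electric and magnetic fields enter through the phases of $V_{ij}$, and expand the current in $V$ about the product of single-site Gibbs states, as in any expansion about the atomic limit \cite{metzner}. A term survives the trace only if its hops form closed paths. The conductivity first appears at order $J^2$, from a single bond. The magnetic flux first appears at order $J^4$, from a path that goes once around a plaquette. In both cases every site involved carries exactly one $d$ and one $d^\dagger$. The trace then factorizes into single-site two-point functions, however strong the interactions in $H_i$ may be.

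A reservoir of free fermions $b_\omega$ of energy $\omega$, with $d=\int d\omega\,(A/4)^{1/2}b_\omega$, has the same two-point functions. We may therefore evaluate these terms by replacing every site with such a reservoir, for which scattering theory is exact \cite{buttiker}. If the electric field shifts the energies on site $i$ by $U_i$, its occupation changes, to first order, at the rate
\begin{equation}
\dot n_i=\frac1h\int d\omega\,(-f')\sum_{j\ne i}T_{ij}\,(U_j-U_i),\qquad
T_{ij}=\Big(\frac{\pi A}{2}\Big)^2\,\mathrm{Tr}\,\mathcal T_{ij}^\dagger\mathcal T_{ij},
\label{lb}
\end{equation}
where $\mathcal T=V+(G/4)V^2+(G/4)^2V^3+\cdots$. A bond or plaquette contributes $-e\sum_i\mathbf r_i\dot n_i$ to the volume-integrated current, with $e>0$.

The expansion also contains secular terms, which describe a field-induced change in the distribution of site occupations. They do not contribute at this order, for the following reason. At order $J^2$ the occupations follow a simple exclusion process, whose product distribution stays stationary in a uniform field \cite{spohn}. The change in the distribution is thus $O(J^2)$. In linear response it multiplies the mean current of each configuration at zero electric field. At order $J^2$ that current is proportional to $n_i-n_j$ on each bond, and sums to zero over the lattice. The resulting correction to the conductivity tensor is $O(J^6)$.

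For one bond, $\mathrm{Tr}\,V_{ij}^\dagger V_{ij}=2J^2$. Equation (\ref{lb}), and its counterpart with the heat $\omega-\mu$ carried in each transfer, give the conductivity and thermoelectric power
\begin{equation}
\sigma=\frac{\pi e^2J^2}{4\hbar a}\,I_2,\qquad
S=-\frac{1}{eTI_2}\int d\omega\,(-f')A^2(\omega-\mu),\qquad
I_2=\int d\omega\,(-f')A^2 .
\label{sigma}
\end{equation}

For the Hall effect, label the corners $(0,0)$, $(a,0)$, $(a,a)$, $(0,a)$ by $1,\dots,4$, and apply $B$ along $z$. The loop trace is
\begin{equation}
\mathrm{Tr}\,V_{14}V_{43}V_{32}V_{21}=2J^4\langle x|y\rangle^4e^{i\phi}=\tfrac18J^4e^{i\phi},
\qquad \phi=-eBa^2/\hbar .
\end{equation}
It is positive at $B=0$, so the orbitals supply no sign of their own. In $T_{21}$ the direct hop interferes with the path $1\to4\to3\to2$. This gives the term $(\pi A/2)^2(J^4/4)\,\mathrm{Re}\,[(G/4)^2e^{-i\phi}]$. Since $\mathrm{Im}\,G^2=-2\pi A\,\mathrm{Re}\,G$, its part odd in the flux is
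\begin{equation}
\tau=-\frac{\pi^3}{128}\,J^4A^3\,\mathrm{Re}\,G\,\sin\phi .
\label{tau}
\end{equation}
Every counterclockwise edge has odd part $\tau$, and every clockwise edge $-\tau$. The two paths between opposite corners give a term in $|G|^2\cos\phi$, which is even.

A field $\mathcal E$ along $y$ sets $U_1=U_2=0$ and $U_3=U_4=e\mathcal Ea$. The odd part of Eq.~(\ref{lb}) is then $\dot n_2=\dot n_3=-(e\mathcal Ea/h)\int d\omega\,(-f')\tau$. There is one such plaquette in each volume $a^3$, so $\sigma_{xy}=(2e^2/ha)\int d\omega\,(-f')\tau$. The weak-field Hall coefficient $\sigma_{xy}/B\sigma^2$ is
\begin{equation}
R_H=\frac{a^3}{8e}\,\frac{I_3}{I_2^{\,2}},\qquad
I_3=\int d\omega\,(-f')\,A^3\,\mathrm{Re}\,G .
\label{general}
\end{equation}
The transfer integral has canceled. The same combination of spectral functions follows from the narrow-band limit of the mean-field formula \cite{dmft}; the derivation above shows that it needs no vertex correction in three dimensions at this order. As a check, the same steps for one spinless electron on a triangular lattice return the Friedman-Holstein Hall mobility \cite{fh}, $(ea^2J/\hbar)(\pi/12E_\sigma k_BT)^{1/2}\exp(-E_\sigma/3k_BT)$.

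In Eq.~(\ref{general}), three corners of the plaquette have levels that coincide at $\omega$, and the fourth is visited virtually. Spectral weight of the fourth corner lying above $\omega$ gives an electron-like signal, and weight lying below gives a hole-like one. The sign of $R_H$ thus depends on the whole spectrum of the ion.

Suppose first that the Hund and Coulomb energies are infinite. There remain the 4 states of Mn$^{4+}$ and the 10 states of high-spin Mn$^{3+}$. The sum of $|\langle m'|d^\dagger|m\rangle|^2$ over both multiplets and the four components of $d$ is the trace of the $e_g$ number over Mn$^{3+}$, which is 10. The total weight for removing an electron is therefore $n$, while that for adding one is
\begin{equation}
p=\tfrac{10}{4}\,c=\tfrac52\,c .
\end{equation}

Let the site charge couple linearly to a continuum of harmonic breathing modes, which may be quantum mechanical. We neglect the broadening due to spin and orbital relaxation, and measure $\omega$ from the relaxed polaron level. Adding and removing an electron displace the oscillators by opposite amounts. Both therefore deposit energy in the lattice with the same normalized distribution $P(\omega)$, which obeys $\bar P(\omega)\equiv P(-\omega)=e^{-\beta\omega}P(\omega)$. It follows that
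\begin{equation}
(1-f)A=pP,\qquad fA=n\bar P,\qquad e^{\beta\mu}=n/p,\qquad (-f')A^2=\beta pnP\bar P .
\label{two}
\end{equation}
The last function is even, so Eq.~(\ref{sigma}) reduces to the Heikes formula with degeneracies \cite{heikes}, $S=(k_B/e)\ln(n/p)$.

Let $Q(\omega)=\mathrm P\!\int d\omega'P(\omega')/(\omega-\omega')$ and $\bar Q(\omega)=Q(-\omega)$. Then
\begin{equation}
I_3=\beta pn\int d\omega\,P\bar P\,(pP+n\bar P)(pQ-n\bar Q)=-\beta pn\,(p^2-n^2)K,
\label{i3}
\end{equation}
with $K=-\int d\omega\,P^2\bar PQ$. The cross terms have canceled under $\omega\to-\omega$. With $M=\int d\omega\,P\bar P$, we obtain
\begin{equation}
R_H=-\frac{a^3k_BT}{8e}\,\frac{K}{M^2}\Big(\frac pn-\frac np\Big)
=\frac{a^3k_BT}{4e}\,\frac{K}{M^2}\,\sinh\frac{eS}{k_B}.
\label{sinh}
\end{equation}
Neither $K$ nor $M$ depends on $c$.

To find the sign of $K$, write $P=u\,e^{\beta\omega/2}$, where $u$ is even. Symmetrizing the double integral under a reversal of both energies, and then under their interchange, gives
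\begin{equation}
K=\frac12\iint d\omega\,d\omega'\,u(\omega)u(\omega')\,[u(\omega)^2-u(\omega')^2]\,
\frac{\sinh[\beta(\omega+\omega')/2]}{\omega'-\omega}.
\end{equation}
If $u$ decreases with $|\omega|$, the square bracket has the sign of $\omega'^2-\omega^2$, and so $K>0$. This condition holds at every temperature for classical vibrations. In that case
\begin{equation}
P(\omega)=(4\pi E_pk_BT)^{-1/2}\exp[-(\omega-E_p)^2/4E_pk_BT],
\label{gauss}
\end{equation}
where $E_p$ is the polaron binding energy, and $u$ is a Gaussian centered at zero. Hence $R_H<0$ exactly when $p>n$, that is, when
\begin{equation}
c>2/7 .
\end{equation}
The composition $c=1/3$ lies on the electron-like side.

Equation (\ref{sinh}) is anomalous with respect to the doping, but it still ties the Hall sign to that of $S$. Finite Hund and Coulomb energies break this tie. We keep Eq.~(\ref{gauss}), and let all other multiplets have relaxed energies $\xi\ge\Delta\gg k_BT$, the two ground multiplets having $\xi=0$. The addition spectrum becomes $\sum_\alpha w_\alpha P(\omega-\Delta_\alpha)$. A transition $\alpha$ from energy $\xi_\alpha$ to $\xi'_\alpha$ has $\Delta_\alpha=\xi'_\alpha-\xi_\alpha$ and $w_\alpha\propto e^{-\beta\xi_\alpha}$.

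The new lines are negligible in $(-f')A^2$ and $(-f')A^3$. To see this, use
\begin{equation}
(-f')A^k=\beta\,[(1-f)A]^k\sum_{m=1}^{k-1}e^{m\beta(\mu-\omega)},\qquad k=2,3 .
\end{equation}
Each choice of $k$ lines gives a Gaussian integral, with activation energy
\begin{equation}
\frac{m(k-m)}{k}E_p+\sum_{i=1}^k\Big[\frac{k-m}{k}\,\xi_i+\frac mk\,\xi_i'+\frac{(\Delta_i-\bar\Delta)^2}{4E_p}\Big],
\end{equation}
where $\bar\Delta$ is the mean of the $\Delta_i$. Any term involving an excited multiplet is thus smaller by a factor $O(e^{-\Delta/3k_BT})$. Since $|\mathrm{Re}\,G|$ is at most of order $(E_pk_BT)^{-1/2}$, such terms can be dropped from $I_3$ as well as from $I_2$. To this accuracy $S$ is unchanged, and
\begin{equation}
\sigma=\frac{\pi e^2J^2}{4\hbar a}\,\frac{pn}{k_BT\,(8\pi E_pk_BT)^{1/2}}\;e^{-E_\sigma/k_BT},
\qquad E_\sigma=E_p/2 .
\label{sigma2}
\end{equation}

In $\mathrm{Re}\,G$, by contrast, the transitions from a ground multiplet to an excited one carry no Boltzmann factor. They are the additions that lead to low-spin Mn$^{3+}$ and to Mn$^{2+}$. No removal line accompanies them, since taking away the only $e_g$ electron always leaves the Mn$^{4+}$ quartet. We mark sums over these transitions by a prime. Equation (\ref{sum}) fixes their total weight, $\sum'_\alpha w_\alpha=4-p-n$.

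The functions $P^2\bar P$ and $P\bar P^2$ are Gaussians centered at $+E_p/3$ and $-E_p/3$. Each has variance $2E_pk_BT/3$ and area $W$, where
\begin{equation}
W=\frac{e^{-2\beta E_p/3}}{4\sqrt3\,\pi E_pk_BT},\qquad
M^2=\frac{e^{-\beta E_p}}{8\pi E_pk_BT}.
\label{wm}
\end{equation}
For a line $P(\omega'-\Delta_\alpha)$, the difference $\omega'-\omega$ is then Gaussian with variance $8E_pk_BT/3$. Its mean is $\Delta_\alpha+2E_p/3$ in the first case and $\Delta_\alpha+4E_p/3$ in the second. For mean $x$, the principal-value average of its reciprocal is
\begin{equation}
\ell(x)=\frac2v\,D\Big(\frac xv\Big),\qquad v^2=\frac{16}{3}E_pk_BT,\qquad
D(y)=e^{-y^2}\!\int_0^ye^{s^2}ds .
\end{equation}
For $x>0$ this function is positive, and it tends to $1/x$ at low temperature. Adding these terms to Eq.~(\ref{i3}), in which $K=W\ell(2E_p/3)$, we reach the main result,
\begin{equation}
R_H=-\frac{a^3}{4\sqrt3\,e}\,\frac{k_BT\,\Lambda}{pn}\,\exp\Big(\frac{2E_\sigma}{3k_BT}\Big),
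\label{main}
\end{equation}
\begin{equation}
\Lambda=(p^2-n^2)\,\ell\big(\tfrac23E_p\big)
+{\sum_\alpha}'w_\alpha\Big[p\,\ell\big(\Delta_\alpha+\tfrac23E_p\big)+n\,\ell\big(\Delta_\alpha+\tfrac43E_p\big)\Big].
\label{lambda}
\end{equation}
At fixed $c$ the error in $\Lambda$ is of order $(E_pk_BT)^{-1/2}e^{-\Delta/3k_BT}$.

Since $\Lambda$ has a finite low-temperature limit, the Hall activation energy is $2E_\sigma/3$. Moreover, every term of the primed sum is positive. The Hall coefficient is therefore negative for all $c\ge2/7$, whatever the energies of the excited multiplets. By continuity it remains negative in an interval below $2/7$. In that interval the doping and the thermoelectric power are both hole-like, although the lattice has no odd loops.

The interval can extend to arbitrarily small hole concentrations. If all $\Delta_\alpha\le2E_p/3$, as for ions close to charge disproportionation, the low-temperature limit of Eq.~(\ref{lambda}) obeys
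\begin{equation}
\tfrac23E_p\Lambda\ \ge\ p^2-n^2+(4-p-n)\Big(\frac p2+\frac n3\Big)=\frac{17}{4}c+\frac{31}{8}c^2>0 .
\end{equation}
The normal sign of the four-site process \cite{square} can thus fail even for dilute holes.

The negative sign and the $2/3$ law also survive coupling to the two Jahn-Teller modes. Take classical vibrations and infinite Hund and Coulomb energies, and let the Jahn-Teller modes supply a part $E_J>0$ of $E_p$. On an empty site they shift the two levels by $y=\pm r$, where $r$ is the length of a two-component Gaussian vector with variance $s^2=2E_Jk_BT$ per component. The density of $y$ is a normalized Gaussian multiplied by $(\pi/2)^{1/2}|y|/s$. Under the Gaussian weight, the mean of $y$ at fixed total level energy $\omega$ is $(\omega-E_p)E_J/E_p$, and its variance is $O(T)$. Up to exponentially small terms away from $\omega=E_p$, Eq.~(\ref{two}) is replaced by
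\begin{equation}
(1-f)A=p\,\eta\,\frac{|\omega-E_p|}{E_p}\,P,\qquad
fA=\frac n2\,\frac{|\omega-E_p|}{E_p}\,\bar P,\qquad
\eta=\Big(\frac{\pi E_J}{4k_BT}\Big)^{1/2}.
\end{equation}
The second form follows from detailed balance and $\int fA\,d\omega=n$.

As $T\to0$ the integrals concentrate at $\omega=0$ and $\omega=\pm E_p/3$. There $\mathrm{Re}\,G=p/(\omega-E_p)+n/(\omega+E_p)+O(T)$, and
\begin{equation}
I_2\simeq\tfrac12\beta pn\eta M,\qquad
I_3\simeq\tfrac12\beta pn\eta^2W\Big[\frac{8p}{27}\,\mathrm{Re}\,G\big(\tfrac13E_p\big)+\frac{32n}{27\eta}\,\mathrm{Re}\,G\big(-\tfrac13E_p\big)\Big].
\end{equation}
With Eq.~(\ref{wm}), this gives
\begin{equation}
R_H=-\frac{a^3}{9\sqrt3\,e}\,\frac{k_BT}{E_p}
\Big[\frac{2p-n}{n}+\frac4\eta\,\frac{p-2n}{p}+O\Big(\frac{k_BT}{E_p}\Big)\Big]
\exp\Big(\frac{2E_\sigma}{3k_BT}\Big).
\label{jt}
\end{equation}
The electron-like range now widens to $c>1/6$ in the low-temperature limit. That limit is approached slowly, so we use Eq.~(\ref{main}) for the estimates below.

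The shift of the Hall zero by degeneracy is not peculiar to lowest order in $J$. An identity valid to all orders holds for a simpler system, an isolated plaquette with breathing modes, infinite repulsion, and $N$ internal states that are conserved in hopping. Let $X_m(\phi)$ be the antisymmetric dipole response of $m$ spinless fermions on the plaquette, multiplied by their partition function. Time reversal makes it odd in $\phi$, so $X_1=\sum_{l\ge1}x_l\sin l\phi$, where $l$ counts net windings. Now apply $d_j\to(-1)^jd_j^\dagger$, and reflect each oscillator about the midpoint of its two equilibrium positions. This sends $m$ to $4-m$ and reverses both the flux and the dipole. Hence $X_3=-X_1$ and $X_2=0$.

The electrons cannot pass one another, so each winding permutes their internal states cyclically \cite{os}. The trace over those states multiplies the $l$th harmonic of $X_m$ by $N^{\gcd(m,l)}$. With $z=e^{\beta\mu}$, the full response is proportional to
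\begin{equation}
Nz\,(1-z^2)\,X_1(\phi)-(N^3-N)\,z^3\sum_{l=3,6,\dots}x_l\sin l\phi .
\label{ring}
\end{equation}
For small $J/E_p$ we have $z\simeq n/p$, now with $p=Nc$, and $1-z^2$ is proportional to the factor $p^2-n^2$ found above. It multiplies every process that winds once or twice, including those with the repeated back-and-forth transfers of an adiabatic hop. We have not extended this identity to the infinite lattice or to $e_g$ hopping.

Equations (\ref{sigma2}) and (\ref{main}) have the prefactors $T^{-3/2}$ and $T$ that were used in the nonadiabatic fits of Ref.~\cite{jaime}. For the film with 25\% Gd, those fits gave $E_\sigma=158$ meV and a Hall activation energy of 112 meV. We take $E_p=2E_\sigma$, $a=0.39$ nm and $c=1/3$, and place all the excited multiplets at one illustrative energy $\Delta$. Nothing is adjusted to the Hall data. The results are given in Table~\ref{t1}. For $\Delta$ between 1 and 3 eV, the sign is correct and the slope is within 3 meV of the fitted one. The magnitude is too small by a factor of about two to three. The calculated $S=-19\ \mu$V/K has the sign observed at high temperature, although the small $1/T$ term of the measured thermopower lies outside the model.

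This comparison is only semiquantitative. The measured conductivity requires $J\approx0.2$ eV in Eq.~(\ref{sigma2}), so terms of higher order in $J$ need not be small in these films. Intersite Coulomb and elastic interactions have also been left out.

Weak diagonal transfer may contribute as well, and is easily included. A diagonal matrix element $\langle x|V|y\rangle=J'$ adds four triangles to each plaquette, each with half the area, half the flux, and loop trace $-J^2J'$. The calculation of Eq.~(\ref{tau}) can be repeated for them with $G/4$ in place of $(G/4)^2$. To first order in $J'$, it replaces $\mathrm{Re}\,G$ by $\mathrm{Re}\,G-16J'/J^2$, and so adds $16(p+n)J'/J^2$ to $\Lambda$. A value $J'\approx5$--$10$ meV, a few percent of $J$, would make up the remaining difference in magnitude.

In conclusion, we have calculated the nonadiabatic Hall coefficient of small polarons on a cubic lattice at finite filling, with the spin, orbital and Coulomb structure of the ions included. Nearest-neighbor hopping gives an electron-like Hall coefficient at $c=1/3$, with activation energy $2E_\sigma/3$. Virtual high-energy multiplets allow this sign to coexist with a positive thermoelectric power. A sign anomaly is therefore not, by itself, evidence for odd-membered loops or for bent Mn-O-Mn bonds. The two mechanisms can be separated by varying the doping. The diagonal term keeps its sign at all $c$, whereas the plaquette term reverses between $c\approx0.15$ and $2/7$ for the parameters of Table~\ref{t1}.

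\begin{table}[tbp]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $R_H$ ($10^{-10}$ m$^3$/C) & $E_H$ (meV) & $c^*$ & $S(c^*)$ ($\mu$V/K)\\
\hline\hline
$\Delta=1$ eV & $-2.9$ & 110 & 0.15 & $+69$\\
$\Delta=2$ eV & $-1.9$ & 113 & 0.21 & $+34$\\
$\Delta=3$ eV & $-1.6$ & 115 & 0.23 & $+23$\\
$\Delta=\infty$ & $-0.8$ & 124 & $2/7$ & 0\\
\hline
Fit of Ref.~\cite{jaime} & $-5$ & 112 & & \\
\hline
\end{tabular}
\caption{Values of Eqs.~(\ref{main}) and (\ref{lambda}) at 400 K for $E_p=316$ meV. The first two columns refer to $c=1/3$. The slope $E_H=d\ln(|R_H|/T)/d\beta$ exceeds $2E_\sigma/3=105$ meV because $\ell$ depends weakly on temperature. The Hall coefficient vanishes at $c^*$. For $c^*<c<2/7$ it is negative while $S$ is positive.}
\label{t1}
\end{table}

\end{document}
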